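\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ka}{\kappa}
\newcommand{\veps}{\varepsilon}
\newcommand{\Db}{D_t^\beta}
\newcommand{\dk}{\partial_\kappa}
\newcommand{\cqw}{\omega^{\mathrm{CQ}}}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\osc}{\mathrm{osc}}
\newcommand{\one}{\mathbf 1}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title[Two-sided a posteriori error analysis for subdiffusion]
{Two-sided a posteriori error analysis for time-fractional subdiffusion problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider continuous piecewise polynomial approximations in time of a subdiffusion problem, such as those given by the L1 scheme or by convolution quadrature. The available a posteriori estimates in $L^2(H)$ and $L^\infty(H)$ are upper bounds, and we show that they can exceed the error by an unbounded factor. We construct an estimator which encloses the norm of the error from above and below, at every time, on every mesh and with explicit constants. On a class of meshes containing all algebraically graded ones, the upper bound is equivalent to the error in $L^p(H)$ and $L^p(V)$, $1\le p\le\infty$, up to data oscillation. No saturation assumption is made, no logarithm is lost, and the constants are independent of the spatial operator, the final time and the number of steps. For other meshes the same holds if the estimator is evaluated on an explicit refinement. For the L1 scheme on sufficiently graded meshes and solutions with the usual initial singularity, both bounds are asymptotically exact.
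\end{abstract}

\maketitle

\section{Introduction}
For $\beta\in(0,1)$ we study approximations in time of the solution $u$ of
\begin{equation}\label{eq:problem}
\Db u(t)+Au(t)=f(t),\quad 0<t\le T,\qquad u(0)=u^0 .
\end{equation}
The operator $A\ge\lambda_1>0$ is selfadjoint in a Hilbert space $H$, the space $V=D(A^{1/2})$ carries the norm $\|A^{1/2}\cdot\|_H$, and $f:[0,T]\to H$ is bounded and measurable. The Dirichlet Laplacian and its Galerkin discretizations are the standard examples. With $*$ denoting convolution over $(0,t)$, the Caputo derivative is
\[
\Db v=k*v',\qquad k(t)=\frac{t^{-\beta}}{\Gamma(1-\beta)} .
\]

Solutions of \eqref{eq:problem} are usually singular at $t=0$. For this reason the L1 scheme \cite{LinXu,SunWu} and convolution quadrature \cite{Lub,LopS} are run on graded \cite{SOG} or adaptively chosen meshes, and one wants computable information on the error $e=u-\hat U$ of the resulting approximation $\hat U$. Let $\hat U(0)=u^0$ and let $R=f-\Db\hat U-A\hat U$ be the residual. Banjai and Makridakis \cite[Theorems~5.1 and~5.2]{BM} proved that
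\begin{equation}\label{eq:BM}
\begin{aligned}
\int_0^t\|e\|_H^2+\|e\|_V^2\,ds&\le C_{t,\beta}\int_0^t\frac{\|R(s)\|_H^2}{s^{-\beta}+(t-s)^{-\beta}}\,ds,\\
\|e(t)\|_H&\le C_\beta\int_0^t(t-s)^{\beta-1}\|R(s)\|_H\,ds .
\end{aligned}
\end{equation}
Kopteva \cite{Kop22} proved the sharper pointwise bound
\begin{equation}\label{eq:Kop}
\|e(t)\|_H\le\bigl((\Db+\lambda_1)^{-1}\|R\|_H\bigr)(t),
\end{equation}
which does not require symmetry of $A$. Upper bounds have since been obtained for multiterm equations \cite{KS}, higher order methods \cite{FK23,FK26} and fully discrete schemes \cite{CWX}; see also \cite{LS} for fractional gradient flows. For Caputo equations in $\mathbb R^d$, Faustmann, Feischl and Niederkofler \cite{FFN} recently proved reliability of a weighted residual estimator in a fractional Sobolev norm, and optimal decay of that estimator under adaptive refinement. Their constants depend on the Lipschitz constant of the right-hand side, which for \eqref{eq:problem} is $\|A\|$.

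An upper bound does not tell us whether the error is as large as the estimator indicates. The estimators in \eqref{eq:BM} and \eqref{eq:Kop} depend only on $\|R\|_H$, and so cannot see cancellation in time. We show that for the L1 scheme with $N$ uniform steps they can be too large by a factor of order $N^\beta$, even for a scalar equation. A loss of order of the first estimator in \eqref{eq:BM} was observed numerically for convolution quadrature in \cite[Section~6.1]{BM}. For the heat equation, converse inequalities are known in norms of energy type \cite{Ver,ESV,Sme}, and reconstruction techniques give lower bounds for the sum of the errors of an approximation and of its reconstruction \cite{AMN}. For \eqref{eq:problem} we know of no estimator that has been proved equivalent to $u-\hat U$ in the norms of \eqref{eq:BM}, uniformly in $A$.

We construct such an estimator for every continuous piecewise polynomial $\hat U$. One sweep of backward Euler convolution quadrature, applied to the mean values of $R$, gives a step function $W$. From $W$ and $R$ we compute a function $\eta$ with explicit constants such that
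\begin{equation}\label{eq:intro1}
\|W(t)\|-\eta(t)\le\|e(t)\|\le\|W(t)\|+\eta(t),\qquad 0<t\le T,
\end{equation}
on any mesh, in the norm of $X=H$ or $X=V$. Our main result is the converse estimate
\begin{equation}\label{eq:intro2}
\|W\|_{L^p(0,T;X)}+\|\eta\|_{L^p(0,T)}\le C\bigl(\|e\|_{L^p(0,T;X)}+\|\osc\|_{L^p(0,T)}\bigr),\qquad 1\le p\le\infty .
\end{equation}
Here $\osc$ is a local oscillation of $f$, and $C$ does not depend on $A$, $T$, $N$, $p$ or the data. The estimate holds under a mesh condition which admits algebraic grading of any strength towards any set of points. Every mesh has an explicit refinement which satisfies the condition, and it suffices to evaluate the estimator there, without recomputing $\hat U$. We also show that $\eta$ is asymptotically negligible for the L1 scheme on sufficiently graded meshes.

Estimating an error by solving a defect equation with a cheap method is a classical idea \cite{Zad,Ste}. The combination of backward Euler with an averaged defect was used for ordinary differential equations in \cite{AKW}, and a derivative of the residual serves as an indicator in \cite{FFN}. Our contribution is the non-asymptotic analysis for unbounded $A$. It rests on a stability estimate which bounds $W$ by $e$ rather than by $R$, and on an inverse estimate for $R$. The usual bubble function argument \cite{Ver} does not give the latter directly, because the restriction of $R$ to one time step has a number of degrees of freedom which grows with the length of the history.

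Sections~\ref{sec:mesh} and~\ref{sec:cq} describe the approximations, the meshes and convolution quadrature. The stability estimates are in Section~\ref{sec:stab}. In Section~\ref{sec:apost} we prove \eqref{eq:intro1} and \eqref{eq:intro2}, see Theorems~\ref{thm:enclosure} and~\ref{thm:main}, and then asymptotic exactness, Theorem~\ref{thm:L1}. Section~\ref{sec:example} contains the example on which \eqref{eq:BM} and \eqref{eq:Kop} overestimate the error. A consistency lemma is proved in the appendix.

\section{Numerical methods based on piecewise polynomial time-discretization}\label{sec:mesh}

From now on $X$ is either $H$ or $V$, its norm is written $\|\cdot\|$, and $u^0\in X$. Given nodes $0=t_0<\dots<t_N=T$, put $I_n=(t_n,t_{n+1}]$, $\ka_n=t_{n+1}-t_n$ and $\ka=\max_n\ka_n$. A sequence $(w_n)_{n=0}^{N-1}$ is identified with the step function equal to $w_n$ on $I_n$. We write $\Pi_0v$ for the step function of the mean values of $v$, and $\Pi_1v$ for the piecewise linear nodal interpolant.

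Fix $q\ge1$. The approximation $\hat U:[0,T]\to X$ is any continuous function with $\hat U(0)=u^0$ which is a polynomial of degree at most $q$ on each $I_n$. For instance, the L1 solution is the piecewise linear function determined by
\begin{equation}\label{eq:L1}
\Db\hat U(t_n)+A\hat U(t_n)=f(t_n),\qquad n=1,\dots,N.
\end{equation}
The interpolated convolution quadrature solution of \cite{BM} and the continuous collocation solutions of \cite{FK23} are further examples. We also fix an $H$-valued approximation $\hat f$ of $f$ which is a polynomial of degree at most $q$ on each $I_n$. It may be discontinuous.

Let $d_{ij}$ be the length of the convex hull of $I_i\cup I_j$, so that $d_{nj}=t_{n+1}-t_j$ for $j\le n$. We call the mesh \emph{admissible}, with parameters $\theta\in(0,1]$ and $\Lambda\ge1$, if
\begin{equation}\label{eq:adm}
\ka_i\le\Lambda\,\ka_j^{\theta}\,d_{ij}^{1-\theta}\qquad\text{for all }i,j .
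\end{equation}

\begin{lemma}\label{lem:mesh}
Let $\theta\in(0,1]$.
\begin{enumerate}
\item[(a)] Let $S\subset\mathbb R$ be non-empty, $h>0$ and $\delta_j=h+\operatorname{dist}(I_j,S)$. If $c^{-1}\le\ka_j/(h^\theta\delta_j^{1-\theta})\le c$ for all $j$, then \eqref{eq:adm} holds with $\Lambda=2c^2$.
\item[(b)] The mesh $t_j=T(j/N)^{1/\theta}$ is admissible with $\Lambda$ depending only on $\theta$.
\item[(c)] Every mesh has a refinement with at most $4N\bigl(T/(N\min_j\ka_j)\bigr)^\theta$ intervals which is admissible with $\Lambda$ depending only on $\theta$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (a) we have $\delta_i\le\delta_j+d_{ij}$ and $h\le c\ka_j$. Hence
\[
\ka_i\le ch^\theta\bigl(\delta_j^{1-\theta}+d_{ij}^{1-\theta}\bigr)\le c^2\ka_j+c^2\ka_j^\theta d_{ij}^{1-\theta}\le2c^2\ka_j^\theta d_{ij}^{1-\theta}.
\]
For integers $i\ge1$ the number $i^{1/\theta}-(i-1)^{1/\theta}$ lies between $i^{1/\theta-1}$ and $\theta^{-1}i^{1/\theta-1}$. Thus (b) follows from (a) with $S=\{0\}$ and $h=t_1$.

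For (c) let $h=\min_j\ka_j$ and $m_j=\lceil(\ka_j/h)^\theta\rceil$. Insert in $I_j$ the points at distance $\frac12\ka_j(i/m_j)^{1/\theta}$, $1\le i\le m_j$, from either endpoint. Since $2^{-1/\theta}h\le\ka_jm_j^{-1/\theta}\le h$, part (a) applies in the same way, with $S$ the set of original nodes. The number of intervals is $2\sum_jm_j\le4\sum_j(\ka_j/h)^\theta$, and Jensen's inequality gives the stated bound.
\end{proof}

On an admissible mesh, $a\lesssim b$ means $a\le Cb$ with $C$ depending only on $\beta,q,\theta,\Lambda$, and $a\simeq b$ means $a\lesssim b\lesssim a$. By \eqref{eq:adm},
\begin{equation}\label{eq:block}
\ka_i/d_{nj}\le\Lambda(\ka_l/d_{nj})^\theta\qquad\text{whenever } j\le i,l\le n .
\end{equation}
Also, the ratio of adjacent steps is at most $(2\Lambda)^{1/\theta}$. Therefore
\begin{equation}\label{eq:dist}
\begin{gathered}
d_{nj}\simeq\ka_j+t-t_j\quad(j\le n,\ t\in I_n),\\
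d_{nj}\simeq t_n-t_j\quad(j\le n-1),\qquad d_{nj}\simeq t_n-t_{j+1}\quad(j\le n-2).
\end{gathered}
\end{equation}

All history terms will be bounded by means of the operator
\[
(\cK a)_n=\sum_{j=0}^n\Bigl(\frac{\ka_j}{d_{nj}}\Bigr)^{1+\sigma}a_j,\qquad \sigma=\theta\beta(1-\beta),
\]
acting on non-negative step functions. Note that $a\le\cK a$. For $0\le m<N$, $1\le p\le\infty$ and $0\le\gamma\le\gamma_0:=\theta\sigma/2$, and for scalar or $X$-valued $g$, we set
\begin{equation}\label{eq:norm}
\tn{g}=\|\varpi g\|_{L^p(0,t_{m+1})},\qquad \varpi_j=(1+m-j)^{-\gamma}.
\end{equation}
The choice $\gamma=0$ gives the usual norms, whereas $\gamma>0$ discounts the distant past. Our estimates are uniform in $m$, $p$ and $\gamma$.

\begin{lemma}\label{lem:K}
On an admissible mesh $\tn{\cK a}\lesssim\tn{a}$. In particular $\cK1\lesssim1$.
\end{lemma}
\begin{proof}
Choosing for $\ka_l$ in \eqref{eq:block} the smallest step gives $\ka_j/d_{nj}\le\Lambda(1+n-j)^{-\theta}$. With $s=\sigma/2$ it follows that $\varpi_n/\varpi_j\le(1+n-j)^\gamma\lesssim(d_{nj}/\ka_j)^{s}$ for $j\le n\le m$. It thus suffices to bound the operator with entries $(\ka_j/d_{nj})^{1+s}$ in the unweighted norms. Comparison with integrals shows that
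\begin{align*}
\sum_{j\le n}(\ka_j/d_{nj})^{1+s}&\le\Lambda^s\ka_n^{\theta s}\sum_{j\le n}\ka_jd_{nj}^{-1-\theta s}\le\Lambda^s\Bigl(1+\frac1{\theta s}\Bigr),\\
\sum_{n\ge j}\ka_n(\ka_j/d_{nj})^{1+s}&\le\Bigl(1+\frac1s\Bigr)\ka_j .
\end{align*}
These are the bounds for $p=\infty$ and $p=1$. The others follow by interpolation.
\end{proof}

\section{Convolution quadrature}\label{sec:cq}

Whatever method produced $\hat U$, the estimator uses backward Euler convolution quadrature. Let $(\dk w)_n=(w_n-w_{n-1})/\ka_n$ with $w_{-1}=0$. This triangular matrix has positive eigenvalues, and for $r\ge0$
\begin{equation}\label{eq:Q}
\bigl((r+\dk)^{-1}w\bigr)_n=\sum_{j=0}^n\ka_jQ_{nj}(r)w_j,\qquad Q_{nj}(r)=\prod_{i=j}^n\frac1{1+r\ka_i}.
\end{equation}
With $c_\beta=\sin(\pi\beta)/\pi$ we have $z^{\beta-1}=c_\beta\int_0^\infty r^{\beta-1}(r+z)^{-1}dr$. Hence the principal power $\dk^{\beta-1}$ has the entries
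\begin{equation}\label{eq:weights}
\cqw_{n,j}=c_\beta\ka_j\int_0^\infty r^{\beta-1}Q_{nj}(r)\,dr,\qquad 0<\cqw_{n,j}\le\cqw_{j,j}=\ka_j^{1-\beta}\quad(j\le n),
\end{equation}
and $\dk^\beta=\dk^{\beta-1}\dk$ is the discrete derivative of \cite[Section~3]{BM}. Real integral representations of this kind are also the basis of the a priori analysis in \cite{GL}.

We measure consistency after one integration. For bounded measurable $v$ let
\begin{equation}\label{eq:Z}
\cZ v=1*\dk^\beta\Pi_0v-k*v .
\end{equation}
The first term is piecewise linear, vanishes at $0$, and equals $(\dk^{\beta-1}\Pi_0v)_n$ at $t_{n+1}$. For continuous $z$ with $z(0)=0$, extended by zero to negative times, let
\begin{equation}\label{eq:M}
\cM z(t)=\int_0^\infty r^{\beta-2}\|z(t)-z(t-r)\|\,dr .
\end{equation}
Up to a constant, this is Marchaud's derivative of order $1-\beta$ with the norm taken under the integral. Finally, we define a step function $[v]$ and, for Lipschitz $v$, a number $L(v)$ by
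\[
[v]=\bigl(\Pi_0\|v\|^{p_0}\bigr)^{1/p_0},\quad p_0=\frac2{1-\beta},\qquad
L(v)=\ka^\sigma T^{1-\sigma}\|v'\|_{L^\infty(0,T;X)} .
\]
Observe that $\|v-\Pi_0v\|\le L(v)$. The following lemma is proved in the appendix.

\begin{lemma}\label{lem:cons}
On an admissible mesh the following hold at every $t\in(0,T]$.
\begin{enumerate}
\item[(a)] If $v$ is a step function, then $\cM\cZ v\lesssim\cK\|v\|$.
\item[(b)] If $v$ is bounded and measurable, then $\cM\Pi_1\cZ v\lesssim\cK[v]$.
\item[(c)] If $v$ is Lipschitz and $v(0)=0$, then $\cM\cZ\Pi_0v+\cM\Pi_1\cZ\Pi_0v\lesssim L(v)$.
\end{enumerate}
\end{lemma}

\section{Stability of the continuous and the discrete problem}\label{sec:stab}

We need stability estimates which retain cancellation in the forcing term. For $\lambda>0$ and $z\in\mathbb C\setminus(-\infty,0]$, Cauchy's formula on the slit plane gives the classical representation
\begin{equation}\label{eq:stieltjes}
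\frac1{z^\beta+\lambda}=\int_0^\infty\frac{\rho_\lambda(r)}{z+r}\,dr,\qquad
\rho_\lambda(r)=\frac{c_\beta r^\beta}{|r^\beta e^{i\pi\beta}+\lambda|^2}>0;
\end{equation}
see, e.g., \cite{GM}. In particular
\begin{equation}\label{eq:mass}
\int_0^\infty\frac{\rho_\lambda(r)}{1+rt}\,dr=\frac{t^{\beta-1}}{1+t^\beta\lambda},\qquad t>0 .
\end{equation}
The function \eqref{eq:stieltjes} is the Laplace transform of $E(t,\lambda)=\int_0^\infty e^{-rt}\rho_\lambda(r)\,dr$. Put $F(t,\lambda)=\int_0^tE(s,\lambda)\,ds$, so that $0\le\lambda F\le1$, and extend $E$ and $F$ by zero to $t\le0$.

\begin{lemma}\label{lem:kernel}
For $t,\lambda>0$, each of the numbers $tE(t,\lambda)$, $-t^2\partial_tE(t,\lambda)$ and $\frac13F(2t,\lambda)$ lies between $0$ and $t^\beta/(1+t^\beta\lambda)$.
\end{lemma}
\begin{proof}
For $x>0$, each of $e^{-x}$, $xe^{-x}$ and $(1-e^{-2x})/(3x)$ is at most $1/(1+x)$. Put $x=rt$, integrate against $t\rho_\lambda(r)$ and use \eqref{eq:mass}.
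\end{proof}

We write $E(t)=E(t,A)$ and $F(t)=F(t,A)$. By the solution of \eqref{eq:problem} we mean the mild solution $u=(I-AF)u^0+E*f$, which belongs to $C([0,T];X)$ by Lemma~\ref{lem:kernel}. We also write
\[
J_n=(I+\ka_n^\beta A)^{-1}.
\]

In the rest of this section $A$ is bounded. No constant will depend on its norm, and the restriction is removed in Section~\ref{sec:apost}. Taking Laplace transforms shows that $k*E+1*AE=I$. Hence, for integrable $y$ and $g$,
\begin{equation}\label{eq:equiv}
y=E*g\quad\Longleftrightarrow\quad k*y+1*Ay=1*g .
\end{equation}

\begin{theorem}\label{thm:stab}
Let the mesh be arbitrary.
\begin{enumerate}
\item[(a)] If $z$ is absolutely continuous, $z(0)=0$ and $\int_0^t(t-s)^{\beta-1}\|z'(s)\|\,ds<\infty$, then $\|(E*z')(t)\|\le\cM z(t)$.
\item[(b)] Let $g=g_1+g_2$ on $I_j$, with $g_1\in W^{1,1}(I_j;X)$ and $g_2$ bounded, and let $g_0=\one_{I_j}(g-\Pi_0g)$. Then for $t>t_j$
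\[
\|(E*g_0)(t)\|\le w_j(t)\,\ka_j^\beta\Bigl(\int_{I_j}\|J_jg_1'\|\,ds+\frac3\beta\sup_{I_j}\|J_j^{1/2}g_2\|\Bigr),
\]
where
\begin{equation}\label{eq:w}
w_j(t)=\begin{cases}3,& t\le t_{j+1}+\ka_j,\\[1mm]
\dfrac18\Bigl(\dfrac{\ka_j}{t-t_{j+1}}\Bigr)^{2-\beta},&t>t_{j+1}+\ka_j.\end{cases}
\end{equation}
\end{enumerate}
\end{theorem}
\begin{proof}
Inserting $E(s)=-\int_s^\infty E'(r)\,dr$ and using Fubini's theorem, we find
\[
(E*z')(t)=-\int_0^\infty E'(r)\bigl(z(t)-z(t-r)\bigr)\,dr .
\]
Since $\|E'(r)\|\le r^{\beta-2}$ by Lemma~\ref{lem:kernel}, this proves (a).

For (b) let $D(s)$ be the difference between $s\mapsto F(t-s)$ and its linear interpolant at $t_j$ and $t_{j+1}$. Then $-D'$ is the difference between $E(t-\cdot)$ and its mean over $I_j$, so that
\[
(E*g_0)(t)=-\int_{I_j}D'g\,ds=\int_{I_j}Dg_1'\,ds-\int_{I_j}D'g_2\,ds .
\]
Suppose first that $t-t_j\le2\ka_j$. Both $F(t-s,\lambda)$ and its interpolant take values in $[0,F(2\ka_j,\lambda)]$, and Lemma~\ref{lem:kernel} gives $\|D(s)J_j^{-1}\|\le3\ka_j^\beta$. The same lemma gives $\|E(x)J_j^{-1/2}\|\le x^{\beta-1}\max(1,\ka_j/x)^{\beta/2}$ for $x>0$. This majorant decreases in $x$, whence
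\[
\int_{I_j}\|D'J_j^{-1/2}\|\,ds\le2\ka_j^{\beta/2}\int_0^{\ka_j}x^{\beta/2-1}dx=\frac4\beta\,\ka_j^\beta .
\]
If $t-t_j>2\ka_j$, then $\|E'(t-s)J_j^{-1}\|\le B:=(t-t_{j+1})^{\beta-2}$ on $I_j$. It follows that $\|D(s)J_j^{-1}\|\le\frac18\ka_j^2B$ and $\int_{I_j}\|D'J_j^{-1/2}\|\,ds\le\frac13\ka_j^2B$. In both cases (b) follows.
\end{proof}

The next theorem, with $v=0$, bounds the discrete solution by the continuous solution alone. It is essential here that the scheme uses mean values of the forcing term.

\begin{theorem}\label{thm:dstab}
Let the mesh be admissible, let $g$ be bounded and measurable, and let $y=E*g$ and $W=(\dk^\beta+A)^{-1}\Pi_0g$. Then, for every Lipschitz $v$ with $v(0)=0$,
\[
\|W-\Pi_0v\|\lesssim\cK[y-v]+L(v)\qquad\text{on }(0,T].
\]
\end{theorem}
\begin{proof}
By \eqref{eq:equiv}, $(k*y)'+Ay=g$. Taking mean values gives
\[
(\dk^\beta+A)(\Pi_0y-W)=z',\qquad z=\Pi_1\cZ y .
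\]
Let $G_{nj}$ be the function $\lambda\mapsto\int_0^\infty Q_{nj}(r)\rho_\lambda(r)\,dr$ evaluated at $A$. We apply \eqref{eq:stieltjes} to the matrix $\dk$, use \eqref{eq:Q} and sum by parts:
\begin{align*}
(\Pi_0y-W)_n&=\sum_{j=0}^nG_{nj}\bigl(z(t_{j+1})-z(t_j)\bigr)\\
&=G_{n0}\,z(t_{n+1})+\sum_{j=0}^{n-1}(G_{n,j+1}-G_{nj})\bigl(z(t_{n+1})-z(t_{j+1})\bigr).
\end{align*}
As $Q_{n0}(r)\le(1+rt_{n+1})^{-1}$, \eqref{eq:mass} gives $\|G_{n0}\|\le t_{n+1}^{\beta-1}$. For $j<n$, Lemma~\ref{lem:Q} gives
\[
0\le Q_{n,j+1}(r)-Q_{nj}(r)=r\ka_jQ_{nj}(r)\lesssim\frac{\ka_j}{d_{nj}}\,\frac1{1+rd_{nj}},
\]
and so $\|G_{n,j+1}-G_{nj}\|\lesssim\ka_jd_{nj}^{\beta-2}$.

An affine function $\ell$ satisfies $\ell(1)=\int_0^1(6\tau-2)\ell(\tau)\,d\tau$. Since $t_{n+1}-s\le d_{nj}$ on $I_j$, we deduce
\[
\ka_jd_{nj}^{\beta-2}\|z(t_{n+1})-z(t_{j+1})\|\le4\int_{I_j}(t_{n+1}-s)^{\beta-2}\|z(t_{n+1})-z(s)\|\,ds .
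\]
The term with $G_{n0}$ is bounded by the part $r>t_{n+1}$ of \eqref{eq:M}. Thus $\|(\Pi_0y-W)_n\|\lesssim\cM z(t_{n+1})$. Splitting $y=(y-\Pi_0v)+\Pi_0v$ and using Lemma~\ref{lem:cons}(b),(c) together with $\cK1\lesssim1$, we obtain
\[
\|\Pi_0y-W\|\lesssim\cK[y-\Pi_0v]+L(v)\lesssim\cK[y-v]+L(v).
\]
It remains to note that $\|\Pi_0(y-v)\|\le[y-v]$.
\end{proof}

\section{A posteriori error analysis: two-sided bounds}\label{sec:apost}

We return to general $A$ and define the residuals
\[
R=f-\Db\hat U-A\hat U,\qquad \hat R=\hat f-\Db\hat U-A\hat U .
\]
They take values in the dual of $D(A)$, and $J_n$ maps these values into $X$. In particular we do not need $u^0\in D(A)$. Let $W$ be the step function which solves
\begin{equation}\label{eq:W}
\dk^\beta W+AW=\Pi_0R .
\end{equation}
This takes one linear solve per time step:
\[
W_n=J_n\Bigl(W_{n-1}+\ka_n^\beta(\Pi_0R)_n-\ka_n^\beta\sum_{j<n}\cqw_{n,j}\frac{W_j-W_{j-1}}{\ka_j}\Bigr),\qquad W_{-1}=0.
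\]
The local indicator and the data oscillation are
\[
\mu_n=\ka_n^\beta\int_{I_n}\|J_n\hat R'(s)\|\,ds,\qquad
\osc_n=\ka_n^\beta\sup_{I_n}\|J_n^{1/2}(f-\hat f)\| .
\]
The oscillation is at most $\ka_n^\beta\sup_{I_n}\|f-\hat f\|_H$ if $X=H$, and at most $\ka_n^{\beta/2}\sup_{I_n}\|f-\hat f\|_H$ if $X=V$. With $\cZ$, $\cM$ and $w_j$ from \eqref{eq:Z}, \eqref{eq:M} and \eqref{eq:w}, the estimators are
\begin{equation}\label{eq:eta}
\begin{gathered}
\eta(t)=\cM\cZ W(t)+\sum_{j=0}^nw_j(t)\Bigl(\mu_j+\frac3\beta\,\osc_j\Bigr),\qquad t\in I_n,\\
\cE^+=\|W\|+\eta,\qquad \cE^-=\max(\|W\|-\eta,0).
\end{gathered}
\end{equation}

It is enough to prove Theorem~\ref{thm:enclosure}, Lemma~\ref{lem:inverse} and Theorem~\ref{thm:main} for bounded $A$. Indeed, the spectral projections $P_a=\one_{[0,a]}(A)$ commute with all the linear operations above, and $\|P_ax\|$ increases to $\|x\|$ as $a\to\infty$. The inequalities for the projected data therefore pass to the limit by monotone convergence.

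\subsection{Error equation}
For bounded $A$, \eqref{eq:equiv} shows that $e=u-\hat U$ satisfies $k*e+1*Ae=1*R$, that is, $e=E*R$. Integration of \eqref{eq:W} gives $k*W+1*AW=1*\Pi_0R-\cZ W$. Subtracting, we arrive at
\begin{equation}\label{eq:error}
e-W=E*(R-\Pi_0R)+E*(\cZ W)' .
\end{equation}
The function $(\cZ W)'$ is a step function plus finitely many multiples of translates of $k$, and $E*k=I-AF$ for $t>0$. Hence both sides of \eqref{eq:error} are left-continuous, and the identity holds at every $t\in(0,T]$.

\begin{theorem}\label{thm:enclosure}
On any mesh, $\|e(t)-W(t)\|\le\eta(t)$ for all $t\in(0,T]$. Consequently
\[
\cE^-(t)\le\|u(t)-\hat U(t)\|\le\cE^+(t).
\]
\end{theorem}
\begin{proof}
Apply Theorem~\ref{thm:stab}(a) to the last term of \eqref{eq:error}. To the other term apply Theorem~\ref{thm:stab}(b) on each $I_j$, with $g_1=\hat R$ and $g_2=f-\hat f$.
\end{proof}

\subsection{Efficiency of the estimator}
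We first prove the inverse estimate for the residual. On $I_n$ the residual is the sum of a few powers which are singular at $t_n$ and a history term which is smooth. Test functions concentrated near $t_n$, with many vanishing moments, detect the former and are almost orthogonal to the latter. This leads to a diagonally dominant system of inequalities for the coefficients of all the singular powers.

\begin{lemma}\label{lem:inverse}
On an admissible mesh, for every Lipschitz $v:[0,T]\to X$ with $v(0)=0$,
\[
\tn{\mu}\lesssim\tn{e-v}+\tn{\osc}+L(v)\tn{1}.
\]
\end{lemma}
\begin{proof}
Put $\tilde e=e-v$, $y=\cK\Pi_0\|\tilde e\|+\osc+L(v)$ and
\[
g_n(\tau)=\ka_n^\beta J_n\hat R(t_n+\ka_n\tau),\qquad0<\tau<1,
\]
so that $\mu_n=\int_0^1\|g_n'\|\,d\tau$. By Lemma~\ref{lem:K} and Jensen's inequality it suffices to show that $\tn{\mu}\lesssim\tn{y}$.

\emph{Step 1: moments.} We claim that for $\phi\in C_c^\infty(0,1)$ with mean zero
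\begin{equation}\label{eq:moment}
\Bigl\|\int_0^1\phi\,g_n\,d\tau\Bigr\|\lesssim C_\phi\,y_n .
\end{equation}
Let $\phi_n(t)=\ka_n^{-1}\phi((t-t_n)/\ka_n)$. We have to bound $\ka_n^\beta J_n\int\phi_n\hat R\,dt$, where
\[
\hat R=(k*\tilde e)'+A\tilde e+k*v'+Av-(f-\hat f).
\]
Recall that $\|J_n\|\le1$ and $\|\ka_n^\beta AJ_n\|\le1$. In the term $Av$ we may replace $v$ by $v-v(t_n)$. The last four terms therefore contribute at most a multiple of
\[
(\Pi_0\|\tilde e\|)_n+(\ka_n^\beta T^{1-\beta}+\ka_n)\|v'\|_{L^\infty}+\osc_n\lesssim y_n,
\]
where we used $\sigma\le\beta$. For the first term,
\[
\int\phi_n(k*\tilde e)'\,dt=-\int_0^{t_{n+1}}\psi(s)\tilde e(s)\,ds,\qquad\psi(s)=\int_s^{t_{n+1}}k(t-s)\phi_n'(t)\,dt .
\]
On $I_j$ we have $|\psi|\lesssim C_\phi d_{nj}^{-1-\beta}$. For $j\ge n-1$ this is immediate, and for $j\le n-2$ it follows from an integration by parts and \eqref{eq:dist}. By \eqref{eq:block}, $\ka_n^\beta\ka_jd_{nj}^{-1-\beta}\lesssim(\ka_j/d_{nj})^{1+\theta\beta}$. Since $\sigma\le\theta\beta$, this proves \eqref{eq:moment}.

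\emph{Step 2: singular coefficients.} The function $\hat U-u^0$ is a combination of the truncated powers $(t-t_j)_+^l$, $1\le l\le q$. Hence there are $c_{jl}\in X$ with
\[
-\Db\hat U(t)=\sum_{j}\sum_{l=1}^qc_{jl}(t-t_j)_+^{l-\beta}.
\]
Set $b_{jl}=\ka_j^lJ_jc_{jl}$ and $x_j=\sum_l\|b_{jl}\|$. Then
\begin{equation}\label{eq:split}
g_n(\tau)=\sum_{l=1}^qb_{nl}\tau^{l-\beta}+h_n(\tau),
\end{equation}
where $h_n$ is the sum of a polynomial of degree at most $q$ and of
\[
\sum_{j<n}\sum_{l=1}^q\Bigl(\frac{\ka_n}{\ka_j}\Bigr)^lJ_nJ_j^{-1}b_{jl}\Bigl(\tau+\frac{t_n-t_j}{\ka_n}\Bigr)^{l-\beta}.
\]
Let $M=\lceil(q+2)/\theta\rceil$. We have $\|J_nJ_j^{-1}\|\le\max(1,\ka_j/\ka_n)^\beta\le(d_{nj}/\ka_n)^\beta$. Using \eqref{eq:dist} and then \eqref{eq:block}, we get
\begin{equation}\label{eq:history}
\sup_{[0,1]}\|h_n^{(M)}\|\lesssim\sum_{j<n}\Bigl(\frac{d_{nj}}{\ka_j}\Bigr)^q\Bigl(\frac{\ka_n}{d_{nj}}\Bigr)^Mx_j
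\lesssim\sum_{j<n}\Bigl(\frac{\ka_j}{d_{nj}}\Bigr)^{2}x_j\le(\cK x)_n .
\end{equation}

The $M$th derivatives of $\tau^{1-\beta},\dots,\tau^{q-\beta}$ are linearly independent on $(0,1)$. We can thus fix $\chi_1,\dots,\chi_q\in C_c^\infty(0,1)$ with
\[
\int_0^1\chi_l(\tau)\,\frac{d^M}{d\tau^M}\tau^{i-\beta}\,d\tau=\delta_{il},\qquad1\le i,l\le q .
\]
For $0<\veps<1$ the functions $\chi_{l,\veps}(\tau)=\veps^{M+\beta-l-1}\chi_l(\tau/\veps)$ satisfy the same relations by homogeneity, and $\|\chi_{l,\veps}\|_{L^1}\lesssim\veps$. From \eqref{eq:split},
\[
b_{nl}=(-1)^M\int_0^1\chi_{l,\veps}^{(M)}g_n\,d\tau-\int_0^1\chi_{l,\veps}h_n^{(M)}\,d\tau .
\]
Now \eqref{eq:moment} and \eqref{eq:history} give $x\le C_\veps y+C\veps\cK x$, with $C$ independent of $\veps$. By Lemma~\ref{lem:K} we can choose $\veps$, depending only on $\beta,q,\theta,\Lambda$, so that $C\veps\tn{\cK x}\le\frac12\tn{x}$. Hence $\tn{x}\lesssim\tn{y}$.

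\emph{Step 3: the polynomial part.} Let $\pi_n$ be the Taylor polynomial of degree $M-1$ of $h_n$ at $0$. By \eqref{eq:split} and \eqref{eq:history},
\[
\sup_{(0,1)}\|g_n-\pi_n\|+\int_0^1\|(g_n-\pi_n)'\|\,d\tau\lesssim(\cK x)_n .
\]
Fix $\phi^1,\dots,\phi^{M-1}\in C_c^\infty(0,1)$ with $\int_0^1\phi^l\tau^i\,d\tau=\delta_{il}$ for $0\le i<M$. These functions have mean zero. By \eqref{eq:moment}, the coefficient $\int_0^1\phi^l\pi_n\,d\tau$ of $\tau^l$ in $\pi_n$ has norm $\lesssim y_n+(\cK x)_n$ for each $l\ge1$. Therefore $\mu\lesssim y+\cK x$, and Step 2 and Lemma~\ref{lem:K} finish the proof.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:main}
Let $u$ be the solution of \eqref{eq:problem}, let the mesh be admissible, and let $\hat U$ be any approximation as in Section~\ref{sec:mesh}. There is a constant $C$, depending only on $\beta,q,\theta,\Lambda$, such that in each of the norms \eqref{eq:norm}, and in particular in $L^p(0,t_n)$ for all $1\le p\le\infty$ and $1\le n\le N$,
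\begin{equation}\label{eq:main}
\tn{\cE^-}\le\tn{u-\hat U}\le\tn{\cE^+}\le C\bigl(\tn{u-\hat U}+\tn{\osc}\bigr).
\end{equation}
Moreover, for every Lipschitz $v:[0,T]\to X$ with $v(0)=0$,
\begin{equation}\label{eq:refined}
\tn{\eta}\le C\bigl(\tn{e-v}+\tn{\osc}+L(v)\tn{1}\bigr).
\end{equation}
\end{theorem}
\begin{proof}
Let $\tilde e=e-v$ and let $Y$ be the expression in brackets in \eqref{eq:refined}. Denote by $\eta^*$ and $\tilde e^*$ the step functions formed by the suprema of $\eta$ and of $\|\tilde e\|$ over the intervals $I_n$. By \eqref{eq:dist}, $w_j(t)\lesssim(\ka_j/d_{nj})^{2-\beta}$ for $t\in I_n$, and $2-\beta\ge1+\sigma$. Splitting $W=(W-\Pi_0v)+\Pi_0v$ and using Lemma~\ref{lem:cons}(a),(c), we get
\begin{equation}\label{eq:etastar}
\eta^*\lesssim\cK\bigl(\|W-\Pi_0v\|+\mu+\osc\bigr)+L(v).
\end{equation}
Theorem~\ref{thm:dstab} with $g=R$, together with Lemmas~\ref{lem:K} and~\ref{lem:inverse}, now gives
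\begin{equation}\label{eq:almost}
\tn{\eta^*}+\tn{W-\Pi_0v}\lesssim\tn{\,[\tilde e]\,}+Y .
\end{equation}

It remains to bound $\tn{\,[\tilde e]\,}$. Theorem~\ref{thm:enclosure} implies $\tilde e^*\le\eta^*+\|W-\Pi_0v\|+L(v)$, so that $\tn{\tilde e^*}\lesssim\tn{\,[\tilde e]\,}+Y$. By Young's inequality, for every $\veps>0$,
\[
[\tilde e]\le(\tilde e^*)^{1-1/p_0}(\Pi_0\|\tilde e\|)^{1/p_0}\le\veps\,\tilde e^*+C_\veps\Pi_0\|\tilde e\| .
\]
As $\tilde e$ is bounded, we may absorb the first term and obtain $\tn{\,[\tilde e]\,}\le\tn{\tilde e^*}\lesssim Y$. With \eqref{eq:almost} this proves \eqref{eq:refined}. For $v=0$ it also proves the last inequality in \eqref{eq:main}. The other two follow from Theorem~\ref{thm:enclosure}.
\end{proof}

The mesh on which $\hat U$ was computed need not be admissible.

\begin{corollary}\label{cor:any}
Let $\hat U$ and $\hat f$ be given on an arbitrary mesh, with oscillation $\osc$, and let $\theta\in(0,1]$. If $\cE^+$ is evaluated on the refinement of Lemma~\ref{lem:mesh}(c), then for $1\le p\le\infty$ and $1\le n\le N$
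\[
\|e\|_{L^p(0,t_n;X)}\le\|\cE^+\|_{L^p(0,t_n)}\le C_{\beta,q,\theta}\bigl(\|e\|_{L^p(0,t_n;X)}+\|\osc\|_{L^p(0,t_n)}\bigr).
\]
\end{corollary}
\begin{proof}
Both $\hat U$ and $\hat f$ are piecewise polynomial on the refinement, so Theorem~\ref{thm:main} applies there. The oscillation does not increase under refinement, because $h^{2\beta}/(1+h^\beta\lambda)$ is increasing in $h$.
\end{proof}

\begin{remark}
The choice $p=\infty$, $\gamma=\gamma_0$ gives a localized form of efficiency,
\[
\|\cE^+\|_{L^\infty(I_m)}\lesssim\max_{j\le m}\,(1+m-j)^{-\gamma_0}\bigl(\|e\|_{L^\infty(I_j;X)}+\osc_j\bigr).
\]
If explicit constants are not needed, the term $\cM\cZ W$ need not be computed: \eqref{eq:etastar} with $v=0$ and \eqref{eq:main} show that
\[
\tn{e}+\tn{\osc}\simeq\tn{W}+\tn{\mu}+\tn{\osc}.
\]
If $\hat U(0)=U_0\ne u^0$, our results apply to the solution with initial value $U_0$. It differs from $u$ by $(I-AF(t))(u^0-U_0)$, whose norm is at most $\|u^0-U_0\|$.
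\end{remark}

\begin{remark}
By \eqref{eq:main}, in the norms considered $\cE^+$ is no larger than any other upper bound for the error, up to a constant factor and the oscillation. The price is the additional sweep \eqref{eq:W} and the applications of $J_n$ in the local terms. We do not claim that $C$ remains bounded as $\beta\to0$, $\beta\to1$ or $\theta\to0$. As in \cite{BM}, only the error of the time discretization is estimated, and the time integrals in the estimator are taken to be exact.
\end{remark}

\subsection{Asymptotic behaviour of the estimators}
Estimate \eqref{eq:refined} says that $\eta$ is small compared with $e$ when $e$ is close to a function which the mesh resolves.

\begin{lemma}\label{lem:exact}
Let $1\le p\le\infty$. Consider a sequence of approximations on admissible meshes, with $T,q,\theta,\Lambda$ fixed and $\ka\to0$. Suppose that there are numbers $\veps_N>0$ such that $e/\veps_N\to e_\infty\ne0$ in $L^p(0,T;X)$ and $\osc/\veps_N\to0$ in $L^p(0,T)$. Then $\|\cE^\pm\|_{L^p(0,T)}/\|e\|_{L^p(0,T;X)}\to1$.
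\end{lemma}
\begin{proof}
Fix a Lipschitz function $v$ with $v(0)=0$ and apply \eqref{eq:refined} to $\veps_Nv$. Since $L(v)\to0$, we get $\limsup\|\eta\|_{L^p}/\veps_N\le C\|e_\infty-v\|_{L^p}$. The right-hand side can be made arbitrarily small; for $p=\infty$ note that $e_\infty$ is continuous and vanishes at $0$. Finally, $|\cE^\pm-\|e\||\le2\eta$ by Theorem~\ref{thm:enclosure}.
\end{proof}

We verify these hypotheses for the L1 scheme. The grading below is that of \cite{SOG}, with the borderline exponent excluded.

\begin{theorem}\label{thm:L1}
Let $X=H$, $f\in C^2([0,T];H)$ and $\hat f=\Pi_1f$. Suppose that $u\in C^2((0,T];H)$ satisfies \eqref{eq:problem} in $H$ at every $t>0$, that $\|u''(t)\|\le C_ut^{\beta-2}$, and that $u''\not\equiv0$. Let $\hat U$ be the solution of \eqref{eq:L1} on the mesh $t_j=T(j/N)^{1/\theta}$ with $1/\theta>(2-\beta)/\beta$. Then for each $1\le p\le\infty$ the three quantities
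\[
N^{2-\beta}\|\cE^-\|_{L^p(0,T)},\qquad N^{2-\beta}\|e\|_{L^p(0,T;H)},\qquad N^{2-\beta}\|\cE^+\|_{L^p(0,T)}
\]
converge to the same positive limit as $N\to\infty$.
\end{theorem}

The assumptions hold, for example, if $f=0$ and $0\ne u^0\in D(A)$, since then $u''=-E'Au^0$.

\begin{proof}
In this proof constants may also depend on $u$, $f$ and $T$. We have $\osc=O(N^{-2-\beta})$. By Lemmas~\ref{lem:mesh}(b) and~\ref{lem:exact}, it suffices to show that $N^{2-\beta}e$ converges uniformly to a non-zero limit.

Let $\xi=u-\Pi_1u$. The bound on $u''$, and on $I_0$ its consequence $\|u'(t)\|\le Ct^{\beta-1}$, give
\begin{equation}\label{eq:xi}
\|\xi(s)\|\le C\ka_j(t_{j+1}-s)\,t_{j+1}^{\beta-2},\qquad s\in I_j .
\end{equation}
Since $\ka_j\simeq t_{j+1}/(j+1)$, we have $\sup\|\xi\|\le CN^{-\min(2,\beta/\theta)}=o(N^{\beta-2})$. The remaining part $\Pi_1e=e-\xi$ of the error is the L1 solution with zero initial value and right-hand side
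\begin{equation}\label{eq:trunc}
r_n=-\Db\xi(t_n)=\int_0^{t_n}|k'(t_n-s)|\,\xi(s)\,ds .
\end{equation}

By \eqref{eq:xi}, the intervals $I_j$ with $j+1\le n/2$ contribute to $r_n$ at most
\[
Ct_n^{-1-\beta}\sum_{j<n}t_{j+1}^{1+\beta}(j+1)^{-3}\le Cn^{-2},
\]
because $(1+\beta)/\theta>2$. Each remaining interval $I_{n-i}$ has length comparable to $t_n/n$ and contributes at most $Cn^{\beta-2}i^{-1-\beta}$. Fix $i$ and $\delta>0$. By Taylor's formula, uniformly for $t_n\ge\delta$, the contribution of $I_{n-i}$ equals
\[
-\frac12\ka_{n-1}^{2-\beta}u''(t_n)\int_{i-1}^i|k'(x)|(x-i+1)(i-x)\,dx+o(N^{\beta-2}),
\]
and $N\ka_{n-1}=\theta^{-1}T^\theta t_n^{1-\theta}+o(1)$. Summing over $i$ by dominated convergence, we find that $N^{2-\beta}r_n-g(t_n)\to0$ uniformly for $t_n\ge\delta$, where
\[
g(t)=-c\,t^{(1-\theta)(2-\beta)}u''(t),\qquad c=c(\beta,\theta,T)>0 .
\]
For all $n\ge1$, both $N^{2-\beta}\|r_n\|$ and $\|g(t_n)\|$ are at most $Ct_n^{-\theta(2-\beta)}$, and $\theta(2-\beta)<\beta$. Hence
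\begin{equation}\label{eq:rn}
\max_{1\le n\le N}t_n^\beta\|N^{2-\beta}r_n-g(t_n)\|\to0 .
\end{equation}

Denote by $S_Nh$ the L1 solution with zero initial value and right-hand side $h(t_n)$. It satisfies the known estimate, cf.\ \cite{Kop19},
\begin{equation}\label{eq:L1stab}
\sup_{[0,T]}\|S_Nh\|\le\Gamma(1-\beta)\max_{n\ge1}t_n^\beta\|h(t_n)\| .
\end{equation}
Indeed, $y=S_Nh$ satisfies $\Db y(t_n)=k(t_n)y(t_n)+\int_0^{t_n}|k'(t_n-s)|(y(t_n)-y(s))\,ds$, and one tests the scheme with $y(t_n)$ at a node where $\|y\|$ is largest. By Lemma~\ref{lem:kernel}, also $\sup\|E*h\|\le C\sup_tt^\beta\|h(t)\|$.

In the norm $\sup_tt^\beta\|\cdot\|$, the function $g$ is a limit of smooth functions $h$ which vanish near $0$ and take values in the range of some $P_a$. For such $h$ the function $E*h$ is smooth, its truncation error \eqref{eq:trunc} is $O(\ka^{2-\beta})$, and so $S_Nh\to E*h$ uniformly by \eqref{eq:L1stab}. By density, $S_Ng\to E*g$ uniformly. Together with \eqref{eq:rn} and \eqref{eq:L1stab} this gives $N^{2-\beta}e\to E*g$ uniformly. The limit is not zero: otherwise \eqref{eq:equiv} would give $P_ag=0$ for all $a$, contrary to $u''\not\equiv0$.
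\end{proof}

\section{An example}\label{sec:example}

We show that the estimators in \eqref{eq:BM} and \eqref{eq:Kop} do not satisfy an efficiency bound of the form \eqref{eq:main}. Take $H=\mathbb R$, $A=1$, $T=1$, $u^0=0$ and a uniform mesh with $\ka=1/N$. Define
\[
\hat U(t)=\sum_{j=0}^{N-1}(-1)^j(t-t_j)_+,\qquad f=\hat f=\Pi_1\Db\hat U+\hat U .
\]
Then $\hat U$ is the L1 solution \eqref{eq:L1} for these data, and $\osc=0$.

\begin{lemma}
There are $c,C>0$, depending only on $\beta$, such that $|e|\le C\ka$ on $[0,1]$, whereas $\int_0^1|R|\,dt\ge c\ka^{1-\beta}$.
\end{lemma}
\begin{proof}
Let $b$ be the difference between $x_+^{1-\beta}/\Gamma(2-\beta)$ and its piecewise linear interpolant at the integers. Then
\[
R(t)=-\ka^{1-\beta}\sum_j(-1)^jb(t/\ka-j).
\]
For $0<x<1$ and integers $i\ge0$ we have $b(x+i)=\int_0^1(\min(x,y)-xy)\,|k'(y+i)|\,dy$. So $b$ is bounded and integrable, and $b(x+i)$ is positive and strictly decreasing in $i$. The sum is therefore alternating, and
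\[
0<b(x)-b(x+1)\le\ka^{\beta-1}|R(t_n+x\ka)|\le b(x).
\]
This gives the lower bound. The primitive $z=1*R$ is a similar alternating sum, formed with the bounded non-decreasing primitive of $b$, so that $|z|\le C\ka^{2-\beta}$. Hence $|z(t)-z(t-r)|\le C\ka^{1-\beta}\min(r,\ka)$, and Theorem~\ref{thm:stab}(a) gives $|e|\le\cM z\le C\ka$.
\end{proof}

At $t=1$ the kernels in the pointwise bounds \eqref{eq:BM} and \eqref{eq:Kop} are bounded below by positive constants, so both bounds are at least $c\ka^{1-\beta}$. The same is true of the square root of the first bound in \eqref{eq:BM}, by the Cauchy--Schwarz inequality. All three thus exceed the error by a factor of at least $cN^\beta$. In contrast, Theorem~\ref{thm:main} gives $\|\cE^+\|_{L^p(0,1)}\le C\|e\|_{L^p(0,1)}$ for all $p$ and $N$.

\appendix
\section{Consistency of non-uniform convolution quadrature}

Throughout the appendix the mesh is admissible. We first compare the products \eqref{eq:Q} with exponentials.

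\begin{lemma}\label{lem:Q}
Let $r\ge0$ and $d=d_{nj}$. If $j<n$, then $Q_{nj}(r)\lesssim(1+rd)^{-2}$. If $j\le n-2$, $t\in\bar I_n$ and $s\in\bar I_j$, then
\[
|Q_{nj}(r)-e^{-r(t-s)}|\lesssim(\ka_j/d)^\theta(1+rd)^{-2}.
\]
\end{lemma}
\begin{proof}
Let $h=\max_{j\le i\le n}\ka_i$. If $h>d/4$, then \eqref{eq:block} shows that $\ka_i\simeq d$ for all $j\le i\le n$. Both claims follow, since $Q_{nj}$ has at least two factors and, in the second claim, $t-s\ge\ka_{j+1}$.

Let $h\le d/4$. By concavity $\log(1+r\ka_i)\ge(4\ka_i/d)\log(1+rd/4)$, and so $Q_{nj}(r)\le(1+rd/4)^{-4}$. From $0\le x-\log(1+x)\le x^2/2$ and $d-2h\le t-s\le d$ we get
\[
0\le Q_{nj}(r)-e^{-rd}\le\tfrac12r^2hd\,Q_{nj}(r),\qquad0\le e^{-r(t-s)}-e^{-rd}\le2rh\,e^{-rd/2}.
\]
Both right-hand sides are $\lesssim(h/d)(1+rd)^{-2}$, and $h/d\le\Lambda(\ka_j/d)^\theta$ by \eqref{eq:block}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cons}]
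Let $z$ be absolutely continuous and zero for negative times. Splitting the integral \eqref{eq:M} at $r=a>0$ gives
\begin{equation}\label{eq:Msplit}
\cM z(t)\lesssim\int_0^as^{\beta-1}\|z'(t-s)\|\,ds+a^{\beta-1}\|z(t)\|+a^{\beta-2}\int_0^t\|z\|\,ds .
\end{equation}

\emph{Parts (a) and (b).} Let $z=\cZ v$ in case (a) and $z=\Pi_1\cZ v$ in case (b). Since $\cM$ is subadditive, we may assume that $v$ is supported in $I_j$ and that $[v]_j=1$. Then $z$ vanishes up to $t_j$, and we must show that
\[
\cM z(t)\lesssim(\ka_j/d_{nj})^{1+\sigma},\qquad t\in I_n,\quad n\ge j.
\]
This statement is invariant under translation and dilation of time. We may thus take $t_j=0$ and $\ka_j=1$, so that $d_{nj}\simeq1+t$.

Let $t\in I_n$ with $n\ge j+2$. We use \eqref{eq:weights}, the identity $Q_{n-1,j}=(1+r\ka_n)Q_{nj}$ and the formula $k(t)=c_\beta\int_0^\infty r^{\beta-1}e^{-rt}dr$ to write
\begin{align*}
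\cZ v(t)&=c_\beta\int_{I_j}\int_0^\infty r^{\beta-1}\Bigl(\bigl(1+r(t_{n+1}-t)\bigr)Q_{nj}(r)-e^{-r(t-s)}\Bigr)dr\,v(s)\,ds,\\
(\cZ v)'(t)&=-c_\beta\int_{I_j}\int_0^\infty r^{\beta}\bigl(Q_{nj}(r)-e^{-r(t-s)}\bigr)dr\,v(s)\,ds .
\end{align*}
By Lemma~\ref{lem:Q} and $\ka_n\lesssim d_{nj}^{1-\theta}$, these have norms $\lesssim d_{nj}^{-\beta-\theta}$ and $\lesssim d_{nj}^{-1-\beta-\theta}$, respectively.

On $I_j\cup I_{j+1}$ we have $\|\cZ v\|\lesssim1$, by \eqref{eq:weights} and H\"older's inequality; note that the exponent conjugate to $p_0$ is $2/(1+\beta)<1/\beta$. In case (b) it follows that $\|z'\|\lesssim1$ on these two intervals. In case (a) we differentiate \eqref{eq:Z} and find $\|z'(t)\|\lesssim(t-t_i)^{-\beta}$ on $I_i$ for $i=j,j+1$. As $(\Pi_1\cZ v)'$ consists of mean values of $(\cZ v)'$ on the later intervals, and $\sigma\le\theta$, we have in both cases, for $t>0$,
\[
\|z(t)\|\lesssim(1+t)^{-\beta-\sigma},\qquad
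\|z'(t)\|\lesssim(1+t)^{-1-\beta-\sigma}+\sum_{i=j}^{j+1}\one_{I_i}(t)(t-t_i)^{-\beta}.
\]

Now take $a=(1+t)/2$ in \eqref{eq:Msplit}. Since $\beta+\sigma<1$, the last two terms are $\lesssim(1+t)^{-1-\sigma}$. So is the contribution of the regular part of the bound for $z'$, because $1+t-s\ge(1+t)/2$ for $s\le a$. Each singular part contributes at most $\Gamma(\beta)\Gamma(1-\beta)$, and it contributes only if $(t-1)/2\le1+\ka_{j+1}$, that is, only for $t\lesssim1$. This proves (a) and (b).

\emph{Part (c).} Because $v(0)=0$ and adjacent steps are comparable, we can write $\Pi_0v=\sum_jv_j\one_{(t_j,T]}$ with $\|v_j\|\lesssim\ka_j\|v'\|_{L^\infty}$. The scalar function $z_j=\cZ\one_{(t_j,T]}$ vanishes up to $t_j$, and for $t\in I_n$, $n\ge j$,
\[
z_j'(t)=\ka_j^{-1}\cqw_{n,j}-k(t-t_j)=c_\beta\int_0^\infty r^{\beta-1}\bigl(Q_{nj}(r)-e^{-r(t-t_j)}\bigr)\,dr .
\]
We use \eqref{eq:weights} for $n\le j+1$ and Lemma~\ref{lem:Q} for $n\ge j+2$. As $(\Pi_1z_j)'=\Pi_0z_j'$, this gives
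\[
|z_j'(t)|+|(\Pi_1z_j)'(t)|\lesssim\ka_j^\alpha(t-t_j)^{-\beta-\alpha},\qquad\alpha\in\{0,\sigma\}.
\]
Letting $a\to\infty$ in \eqref{eq:Msplit} and using $\beta+\sigma<1$ and \eqref{eq:dist}, we obtain
\[
\cM z_j(t)+\cM\Pi_1z_j(t)\lesssim\min\Bigl(1,\frac{\ka_j}{t-t_j}\Bigr)^\sigma\lesssim\Bigl(\frac{\ka_j}{d_{nj}}\Bigr)^\sigma .
\]
The claim follows, since $\sum_{j\le n}\ka_j(\ka_j/d_{nj})^\sigma\le\ka^\sigma T^{1-\sigma}/(1-\sigma)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AMN} G. Akrivis, C. Makridakis, and R. H. Nochetto, \emph{A posteriori error estimates for the Crank--Nicolson method for parabolic equations}, Math. Comp. \textbf{75} (2006), 511--531.

\bibitem{AKW} W. Auzinger, O. Koch, and E. Weinm\"uller, \emph{Efficient collocation schemes for singular boundary value problems}, Numer. Algorithms \textbf{31} (2002), 5--25.

\bibitem{BM} L. Banjai and C. G. Makridakis, \emph{A posteriori error analysis for approximations of time-fractional subdiffusion problems}, Math. Comp. \textbf{91} (2022), 1711--1737; arXiv:2203.00340.

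\bibitem{CWX} J. Cao, W. Wang, and A. Xiao, \emph{Optimal $L^\infty(L^2)$ and $L^1(L^2)$ a posteriori error estimates for the fully discrete approximations of time fractional parabolic differential equations}, arXiv:2311.06711.

\bibitem{ESV} A. Ern, I. Smears, and M. Vohral\'{\i}k, \emph{Guaranteed, locally space-time efficient, and polynomial-degree robust a posteriori error estimates for high-order discretizations of parabolic problems}, SIAM J. Numer. Anal. \textbf{55} (2017), 2811--2834.

\bibitem{FFN} M. Faustmann, M. Feischl, and D. Niederkofler, \emph{Optimal time-stepping for Caputo differential equations}, arXiv:2612.16754.

\bibitem{FK23} S. Franz and N. Kopteva, \emph{Pointwise-in-time a posteriori error control for higher-order discretizations of time-fractional parabolic equations}, J. Comput. Appl. Math. \textbf{427} (2023), 115122.

\bibitem{FK26} S. Franz and N. Kopteva, \emph{Well-posedness and time stepping adaptivity for a class of collocation discretisations of time-fractional subdiffusion equations}, Fract. Calc. Appl. Anal. \textbf{29} (2026), 3326--3351.

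\bibitem{GM} R. Gorenflo and F. Mainardi, \emph{Fractional calculus: integral and differential equations of fractional order}, Fractals and Fractional Calculus in Continuum Mechanics, Springer, Vienna, 1997, pp.~223--276.

\bibitem{GL} J. Guo and M. Lopez-Fernandez, \emph{Generalized convolution quadrature for non smooth sectorial problems}, arXiv:2211.13862.

\bibitem{Kop19} N. Kopteva, \emph{Error analysis of the L1 method on graded and uniform meshes for a fractional-derivative problem in two and three dimensions}, Math. Comp. \textbf{88} (2019), 2135--2155.

\bibitem{Kop22} N. Kopteva, \emph{Pointwise-in-time a posteriori error control for time-fractional parabolic equations}, Appl. Math. Lett. \textbf{123} (2022), 107515.

\bibitem{KS} N. Kopteva and M. Stynes, \emph{A posteriori error analysis for variable-coefficient multiterm time-fractional subdiffusion equations}, arXiv:2202.13357.

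\bibitem{LS} W. Li and A. J. Salgado, \emph{Time fractional gradient flows: theory and numerics}, arXiv:2101.00541.

\bibitem{LinXu} Y. Lin and C. Xu, \emph{Finite difference/spectral approximations for the time-fractional diffusion equation}, J. Comput. Phys. \textbf{225} (2007), 1533--1552.

\bibitem{LopS} M. Lopez-Fernandez and S. Sauter, \emph{Generalized convolution quadrature with variable time stepping}, IMA J. Numer. Anal. \textbf{33} (2013), 1156--1175.

\bibitem{Lub} C. Lubich, \emph{Discretized fractional calculus}, SIAM J. Math. Anal. \textbf{17} (1986), 704--719.

\bibitem{Sme} I. Smears, \emph{On the efficiency of a posteriori error estimators for parabolic partial differential equations in the energy norm}, SMAI J. Comput. Math. \textbf{12} (2026), 27--42.

\bibitem{Ste} H. J. Stetter, \emph{The defect correction principle and discretization methods}, Numer. Math. \textbf{29} (1978), 425--443.

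\bibitem{SOG} M. Stynes, E. O'Riordan, and J. L. Gracia, \emph{Error analysis of a finite difference method on graded meshes for a time-fractional diffusion equation}, SIAM J. Numer. Anal. \textbf{55} (2017), 1057--1079.

\bibitem{SunWu} Z.-Z. Sun and X. Wu, \emph{A fully discrete difference scheme for a diffusion-wave system}, Appl. Numer. Math. \textbf{56} (2006), 193--209.

\bibitem{Ver} R. Verf\"urth, \emph{A posteriori error estimates for finite element discretizations of the heat equation}, Calcolo \textbf{40} (2003), 195--212.

\bibitem{Zad} P. E. Zadunaisky, \emph{On the estimation of errors propagated in the numerical integration of ordinary differential equations}, Numer. Math. \textbf{27} (1976), 21--39.

\end{thebibliography}

\end{document}
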